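\documentclass[10pt,oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the blow-up theorems for BV functions and\\
sets of finite perimeter in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

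\begin{document}
\maketitle

\noindent{\small{\bf Abstract:}
Eriksson-Bique, Gill, Lahti and Shanmugalingam proved that in a complete doubling space with a $1$-Poincar\'e inequality, typical blow-ups of a BV function have least gradient, and typical blow-ups of a set of finite perimeter are quasiminimal with Ahlfors regular boundary. We give short proofs of these theorems. The main step is a covering argument showing that the deviation of a set from minimality in $B(x,r)$ is $o(\mu(B(x,r))/r)$ at almost every point for the co-dimension $1$ Hausdorff measure. Both the structure and the quasiminimality of the limit set follow from this estimate, with no prior information on the density of the perimeter measure.}

\section{Introduction}

When magnified around a typical point, a BV function on $\R^n$ looks linear. When magnified around a typical boundary point, a set of finite perimeter looks like a half-space. In a metric measure space the magnification also changes the space, and the limit lives on a Gromov--Hausdorff tangent. Cheeger~\cite{Che} showed that, under doubling and a Poincar\'e inequality, typical blow-ups of a Lipschitz function are harmonic and have constant gradient.

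The corresponding results for BV functions and sets of finite perimeter are due to Eriksson-Bique, Gill, Lahti and Shanmugalingam~\cite{EGLS}. We give new proofs of their three principal theorems, which we summarize here; the full statements are in Sections~4--6. The space $(X,d,\mu)$ is complete, doubling and supports a $1$-Poincar\'e inequality, and $\HH$ is its co-dimension $1$ Hausdorff measure.

\begin{theorema}[Theorem~\ref{thm:A}]
Let $u\in BV(X)$. At $\mu$-a.e.\ $x$, every limit of $(u-u(x))/r_n$ on a tangent space at $x$ is a Lipschitz function of least gradient, and its minimal $1$-weak upper gradient is constant.
\end{theorema}

For sets, one rescales the perimeter measure instead of the function.

\begin{theorema}[Theorem~\ref{thm:B}]
Let $E$ have finite perimeter. At $\HH$-a.e.\ $x\in\partial^*E$, and hence at $P(E,\cdot)$-a.e.\ $x$, the rescaled perimeter measures subconverge on every tangent space. Each limit $\pi_\infty$ is Ahlfors co-dimension $1$ regular, and is comparable to the co-dimension $1$ Hausdorff measure on its support.
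\end{theorema}

\begin{theorema}[Theorems~\ref{thm:B} and~\ref{thm:C}]
At the same points, on every tangent space $(X_\infty,d_\infty,x_\infty,\mu_\infty)$ and along a subsequence,
\begin{itemize}
\item $\chi_E\,\mu_n\wto\chi_{(E)_\infty}\mu_\infty$ for an open set $(E)_\infty$ of locally finite perimeter,
\item $(E)_\infty$ is quasiminimal, with a constant depending only on the data of $X$, and
\item $\pi_\infty$ has support $\partial(E)_\infty\ni x_\infty$ and is comparable to $P((E)_\infty,\cdot)$.
\end{itemize}
\end{theorema}

Theorems~B and~C come from one inequality. Let $\omega(B)$ be the least error for which
\begin{equation}\label{eq:key}
\int\eta\,dP(E,\cdot)\le\int\big(\eta\Lip v+|\chi_E-v|\Lip\eta\big)\,d\mu+\omega(B)
\end{equation}
holds for all cutoff functions $\eta$ supported in the ball $B$ and all Lipschitz $v$. We show that $\omega(B(x,r))=o(\mu(B(x,r))/r)$ for $\HH$-a.e.\ $x$. Since the error is compared with $\mu(B)/r$ and not with $P(E,B)$, the $5$-covering theorem suffices for the proof. This lets us reverse the order of~\cite{EGLS}, where the structure of the limit is obtained first and minimality last. Here the choices $v=0$ and $v=1$ in~\eqref{eq:key} give the structure. A general $v$, carried from $X_\infty$ to the rescaled spaces by an explicit formula, gives quasiminimality.

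As a result, most of the machinery of~\cite{EGLS} is not needed. We do not use Ambrosio's density estimates~\cite{A}, the Vitali and differentiation theorems for the perimeter measure, stability of the Poincar\'e inequality, annular decay, discrete convolutions, BV compactness, or the lifting of upper gradients along curves. The same method proves Theorem~A. There the one deep input is Cheeger's identity~\eqref{eq:Cheeger}; we use neither his blow-up theorem~\cite[Section~10]{Che} nor the passage $p\to1$ of~\cite{KLLS}. The conclusions are also slightly sharper. The gradient in Theorem~A is constant and not only quasi-constant, quasiminimality holds on arbitrary compact sets, and $X$ need not be geodesic.

Several of the ideas have earlier sources. That lower semicontinuity forces asymptotic minimality is a classical principle, used in~\cite[Theorem~3.7]{Che}, \cite[Proposition~5.7]{A} and~\cite[Theorem~6.1]{EGLS}. The last two measure the error against the perimeter. In $\R^n$, an additive estimate like ours also follows from the integrable mean curvature of~\cite{BGT}. The iteration and the Minkowski estimate in Section~5.2 are those used for quasiminimal sets in~\cite[Sections~4 and~5]{KKLS}, following~\cite{DS}. We apply them before the limit is known to be a set. Lemma~\ref{lem:lift} rests on the Hopf--Lax slope estimate of~\cite{AGS}; see~\cite{AH,DGP} for related approximation and extension results. The reduction to Lipschitz functions in Section~4 is the usual one, as in~\cite{EGLS}, and the density point argument there is as in~\cite{Kei04}.

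Section~2 fixes notation and lists the results we quote. Section~3 shows how asymptotic minimality passes to a tangent space. Theorem~A is proved in Section~4. Theorems~B and~C are proved in Sections~5 and~6, which are independent of Section~4.

\section{Notation and definitions}

Throughout, $(X,d)$ is a complete metric space with at least two points, and $\mu$ is a Borel measure with $0<\mu(2B)\le C_d\,\mu(B)<\infty$ for all balls $B$. Balls are open. Such a space is proper. We assume the $1$-Poincar\'e inequality
\[
\fint_B|h-h_B|\,d\mu\le C_P\,r\fint_{\lambda_0B}\rho\,d\mu
\]
for balls $B$ of radius $r$, locally Lipschitz $h$ and upper gradients $\rho$ of $h$. Constants denoted by $C$ depend only on $C_d,C_P,\lambda_0$. For upper gradients, the $5$-covering theorem and Lebesgue differentiation we refer to~\cite{HKST}.

Put $\Lip h(y)=\limsup_{y'\to y}|h(y')-h(y)|/d(y,y')$. If $\eta,h,v$ are locally Lipschitz and $0\le\eta\le1$, then
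\begin{equation}\label{eq:Leibniz}
\Lip\big((1-\eta)h+\eta v\big)\le(1-\eta)\Lip h+\eta\Lip v+|h-v|\Lip\eta .
\end{equation}
The variation of $u\in L^1_\loc(X)$ in an open set $W$ is
\[
V(u,W)=\inf\Big\{\liminf_{i\to\infty}\int_W\Lip h_i\,d\mu:\ h_i\in\Lip_\loc(W),\ h_i\to u\text{ in }L^1_\loc(W)\Big\}.
\]
It is lower semicontinuous under $L^1_\loc$ convergence, and $V(u,A)=\inf\{V(u,W):W\supset A\text{ open}\}$ defines a Borel measure~\cite{Mir,AD}. By~\cite{AD}, one obtains the same measure if $\Lip h_i$ is replaced by the lower pointwise Lipschitz constant, as in~\cite{EGLS}, or by the minimal $1$-weak upper gradient. These facts need no Poincar\'e inequality, so they also apply to tangent spaces.

We write $u\in BV(X)$ if $V(u,X)<\infty$, and $P(E,\cdot)=V(\chi_E,\cdot)$. A function $u$ has \emph{least gradient} if $V(u,\supp\varphi)\le V(u+\varphi,\supp\varphi)$ for all compactly supported BV functions $\varphi$. A set $E$ is \emph{quasiminimal} with constant $\kappa$ if $P(E,B)\le\kappa\,V(\chi_E+\varphi,B)$ for all balls $B$ and all such $\varphi$ supported in $B$. The set $\partial^*E$ consists of the points where both $E$ and $X\setminus E$ have positive upper density. Finally, $\HH=\sup_{\delta>0}\HH_\delta$, where
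\[
\HH_\delta(A)=\inf\Big\{\sum_j\frac{\mu(B(y_j,r_j))}{r_j}:\ A\subset\bigcup_jB(y_j,r_j),\ r_j\le\delta\Big\}.
\]

We quote three further results. The first is the Sobolev--Poincar\'e inequality~\cite[Theorem~4.21]{BB}, which extends to BV functions by approximation. There are $Q>1$ and $\lambda\ge1$, depending only on the data, such that for balls $B$ of radius $r$,
\begin{equation}\label{eq:SP}
\Big(\fint_B|u-u_B|^{Q/(Q-1)}\,d\mu\Big)^{1-1/Q}\le Cr\,\frac{V(u,\lambda B)}{\mu(B)} .
\end{equation}
If $u$ vanishes on at least half of $B$, then $|u_B|$ is at most twice the left side, and H\"older's inequality gives
\begin{equation}\label{eq:Sob}
\int_B|u|\,d\mu\le Cr\Big(\frac{\mu(B\cap\{u\ne0\})}{\mu(B)}\Big)^{1/Q}V(u,\lambda B).
\end{equation}
The second, used only in Section~4, is~\cite[Theorem~6.1]{Che}: for a Lipschitz function $f$ on $X$,
\begin{equation}\label{eq:Cheeger}
\Lip f\ \text{ is the minimal $2$-weak upper gradient of }f .
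\end{equation}
The third is that $P(E,\cdot)$ is concentrated on $\partial^*E$ and vanishes on $\HH$-null sets~\cite[Theorem~5.3]{A}. It serves only to replace ``$\HH$-a.e.'' by ``$P(E,\cdot)$-a.e.'' in Theorems~B and~C.

\begin{definition}
A \emph{test pair} $(\eta,v)$ consists of a compactly supported Lipschitz function $\eta$ with values in $[0,1]$ and a locally Lipschitz function $v$. Given $u\in L^1_\loc(X)$ and a Radon measure $\sigma$, its \emph{gain} is
\[
\Gamma(\eta,v)=\int\eta\,d\sigma-\int\big(\eta\Lip v+|u-v|\Lip\eta\big)\,d\mu .
\]
\end{definition}

The next lemma combines lower semicontinuity with the usual gluing estimate; compare~\cite[Lemma~3.3]{Mir}.

\begin{lemma}\label{lem:gain}
Let $u\in BV(X)$ and $\sigma=V(u,\cdot)$. If the test pairs $(\eta_k,v_k)$ satisfy $\int\eta_k|u-v_k|\,d\mu\to0$, then $\limsup_k\Gamma(\eta_k,v_k)\le0$.
\end{lemma}

\begin{proof}
Take locally Lipschitz $h_i\to u$ in $L^1_\loc(X)$ with $\int\Lip h_i\,d\mu\to V(u,X)$. For any test pair, Fatou's lemma gives
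\[
\liminf_i\int\eta\Lip h_i\,d\mu\ge\int_0^1V(u,\{\eta>t\})\,dt=\int\eta\,d\sigma .
\]
Hence, by~\eqref{eq:Leibniz}, $V((1-\eta)u+\eta v,X)\le V(u,X)-\Gamma(\eta,v)$. The functions $(1-\eta_k)u+\eta_kv_k$ converge to $u$ in $L^1_\loc(X)$, so lower semicontinuity gives the claim.
\end{proof}

\section{Pointed measured Gromov--Hausdorff limits}

For $x\in X$ and $r_n\to0$, let $X_n$ be the space $X$ with the metric $d/r_n$ and the measure $\mu_n=\mu/\mu(B(x,r_n))$. As in~\cite{Kei03,EGLS}, a complete space $(X_\infty,d_\infty,x_\infty,\mu_\infty)$ is a \emph{tangent space} at $x$ if the $X_n$ and $X_\infty$ embed isometrically in one proper space $Z$ so that all base points go to $x_\infty$, $X_n\to X_\infty$ in the Hausdorff sense on bounded sets, and $\mu_n\wto\mu_\infty$. Every sequence $r_n\to0$ has a subsequence with a tangent space~\cite[Chapter~11]{HKST}. We regard all these spaces as subsets of $Z$. We write $\Lip_n$ and $\Lip_Z$ for the operator $\Lip$ of $X_n$ and of $Z$, so that $\Lip_nv\le\Lip_Zv$ on $X_n$.

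Measures $\nu_n$ on $X_n$ that are uniformly bounded on each ball of $Z$ subconverge weakly* to a measure $\nu$ on $X_\infty$. If $\nu_n\wto\nu$ and $z_n\to z$, then
\begin{equation}\label{eq:balls}
\nu(B(z,r))\le\liminf_n\nu_n(B(z_n,r)),\qquad
\limsup_n\nu_n(B(z_n,r))\le\nu(\overline B(z,r)).
\end{equation}
Thus inequalities between measures of concentric balls pass to the limit: apply~\eqref{eq:balls} with $r'<r$ and let $r'\to r$. In particular $\mu_\infty$ is doubling with constant $C_d$, and $\mu_\infty(B(x_\infty,1))\ge1/C_d$.

\begin{definition}
Let $u_n\in L^1_\loc(X_n)$, let $\sigma_n$ be Radon measures on $X_n$, and let $\Gamma_n$ be the corresponding gain in $X_n$. The sequence $(u_n,\sigma_n)$ is \emph{asymptotically minimal} if $\limsup_n\Gamma_n(\eta,v)\le0$ for every test pair $(\eta,v)$ on $Z$.
\end{definition}

To use this condition we must turn competitors on $X_\infty$ into functions on $Z$.

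\begin{lemma}\label{lem:lift}
Let $h$ be $\ell$-Lipschitz on a compact set $Y\subset Z$, and let $q>1$. There are locally Lipschitz functions $v_k$ on $Z$ and upper semicontinuous functions $\rho_k\colon Z\to[0,\infty)$ with $\Lip_Zv_k\le\rho_k$ such that, on $Y$,
\[
v_k\to h\ \text{ uniformly},\qquad\rho_k\le q\ell,\qquad\limsup_k\rho_k\le q\Lip h .
\]
\end{lemma}

\begin{proof}
Write $d$ for the metric of $Z$, and set
\[
v_k(z)=\min_{y\in Y}\big\{h(y)+k\,d(z,y)^q\big\},\qquad\rho_k=qk\,R_k^{\,q-1},
\]
where $R_k(z)$ is the largest distance from $z$ to a minimizing point $y$. A limit of minimizing points is minimizing, so $R_k$ is upper semicontinuous. Using a minimizing point for each of $z,z'$ as a competitor for the other gives
\[
|v_k(z)-v_k(z')|\le qk\big(\max\{R_k(z),R_k(z')\}+d(z,z')\big)^{q-1}d(z,z').
\]
So $v_k$ is locally Lipschitz and $\Lip_Zv_k\le\rho_k$.

Now let $z\in Y$, and let $y$ be a minimizing point at distance $R=R_k(z)$. Since $v_k(z)\le h(z)$, we have $kR^q\le h(z)-h(y)\le\ell R$. Hence $R\le(\ell/k)^{1/(q-1)}\to0$ and $0\le h(z)-v_k(z)\le\ell R$. Moreover, either $\rho_k(z)=0$ or $\rho_k(z)\le q\,(h(z)-h(y))/d(z,y)$. The claims follow.
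\end{proof}

\begin{proposition}\label{prop:limit}
Let $(u_n,\sigma_n)$ be asymptotically minimal, with $\sigma_n\wto\sigma_\infty$. Suppose that $u_\infty\in L^1_\loc(X_\infty)$ satisfies
\begin{equation}\label{eq:strong}
|u_n-v|\,\mu_n\wto|u_\infty-v|\,\mu_\infty\quad\text{for every continuous $v$ on $Z$.}
\end{equation}
If $K\subset X_\infty$ is compact and $w\in L^1_\loc(X_\infty)$ equals $u_\infty$ outside $K$, then
\begin{equation}\label{eq:min}
\sigma_\infty(K)\le V(w,K).
\end{equation}
Moreover, for every $c\in\R$ and every ball $B\subset X_\infty$ of radius $r$,
\begin{equation}\label{eq:Cacc}
\sigma_\infty(B)\le\frac3r\int_{2B}|u_\infty-c|\,d\mu_\infty .
\end{equation}
\end{proposition}

\begin{proof}
For $\delta>0$ put $Y=\{z\in X_\infty:\dist(z,K)\le2\delta\}$, and let $h$ be Lipschitz on $Y$. On $Z$ define $\eta=\min\{1,(2-\dist(\cdot,K)/\delta)_+\}$. Then $\Lip_Z\eta\le\chi_A/\delta$, where $A=\{\delta\le\dist(\cdot,K)\le2\delta\}$ is compact. Apply asymptotic minimality to $(\eta,v_k)$, with $v_k$ from Lemma~\ref{lem:lift}. Since $\eta\rho_k$ and $\chi_A$ are upper semicontinuous with compact support, letting $n\to\infty$ gives
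\[
\sigma_\infty(K)\le\int_Y\rho_k\,d\mu_\infty+\frac1\delta\int_{Y\setminus K}|u_\infty-v_k|\,d\mu_\infty .
\]
Let $k\to\infty$, using Fatou's lemma for $q\ell-\rho_k$, and then let $q\to1$. We obtain
\begin{equation}\label{eq:h}
\sigma_\infty(K)\le\int_Y\Lip h\,d\mu_\infty+\frac1\delta\int_{Y\setminus K}|u_\infty-h|\,d\mu_\infty .
\end{equation}
Taking $K=\overline B$, $\delta=r/3$ and $h=c$ proves~\eqref{eq:Cacc}.

For~\eqref{eq:min}, let $W\supset K$ be open in $X_\infty$, and choose $\delta$ so that $Y\subset W$. Apply~\eqref{eq:h} to locally Lipschitz functions $h_i\to w$ in $L^1_\loc(W)$. The last term tends to zero, so $\sigma_\infty(K)\le V(w,W)$. Now take the infimum over $W$.
\end{proof}

\section{Asymptotic limits of BV functions}

Let $u\in BV(X)$, and let $g$ be the density of the absolutely continuous part of $V(u,\cdot)$. Given a tangent space at $x$, put $u_n=(u-u(x))/r_n$.

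\begin{theorem}\label{thm:A}
For $\mu$-a.e.\ $x$ there is $L\ge0$ such that the following holds on every tangent space at $x$. The measures $u_n\mu_n$ subconverge weakly*. Each limit has the form $u_\infty\mu_\infty$, where $u_\infty$ is $L$-Lipschitz, $u_\infty(x_\infty)=0$, and:
\begin{enumerate}
\item[(a)] $u_\infty$ has least gradient, $V(u_\infty,\cdot)=L\mu_\infty$, and the minimal $p$-weak upper gradient of $u_\infty$ equals $L$ for every $1\le p<\infty$;
\item[(b)] $g(x)\le L\le Cg(x)$, and $\sup_{B(z,r)}|u_\infty-u_\infty(z)|\ge Lr/C$ for every ball $B(z,r)\subset X_\infty$;
\item[(c)] if $A$ has density zero at $x$ and $u$ is Lipschitz on some $B(x,R)\setminus A$, then along the same subsequence $u_n(z_n)\to u_\infty(z)$ whenever $z_n\in X_n\setminus A$ and $z_n\to z$.
\end{enumerate}
\end{theorem}

By (c), the limits ``adapted to $u$'' of~\cite[Section~4]{EGLS} are among these functions $u_\infty$. We first replace $u$ by a Lipschitz function.

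\begin{lemma}\label{lem:Lusin}
Almost all of $X$ is covered by countably many measurable sets $D$ with the following property. There is a Lipschitz function $f$ on $X$, equal to $u$ on $D$, such that for a.e.\ $x\in D$,
\begin{equation}\label{eq:Lusin}
\fint_{B(x,r)}|u-f|\,d\mu=o(r),\qquad
g(x)\le\Lip f(x),\qquad
\limsup_{r\to0}\frac1r\fint_{B(x,r)}|u-u(x)|\,d\mu\le Cg(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $M_R(y)=\sup_{s<R}V(u,B(y,s))/\mu(B(y,s))$. For a.e.\ $y$ we have $M_\infty(y)<\infty$ and $M_R(y)\to g(y)$ as $R\to0$. At a Lebesgue point $y$ of $u$, summing~\eqref{eq:SP} over the balls $B(y,2^{-j}r)$ gives
\[
\fint_{B(y,r)}|u-u(y)|\,d\mu\le Cr\,M_{2\lambda r}(y).
\]
This proves the third claim. It also shows that $u$ is $Ck$-Lipschitz on the set $D$ of Lebesgue points with $M_\infty\le k$, for $k\in\N$. Let $f$ be a Lipschitz extension of $u|_D$. At a density point $x\in D$, the first claim follows from~\eqref{eq:Sob} applied to $u-f$.

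By Egorov's theorem, it suffices to prove the second claim a.e.\ on a compact set $K\subset D$ on which the first holds uniformly for dyadic $r$. Put $K_r=\{\dist(\cdot,K)\le r\}$. Covering $K_r$ by balls of radius $4r$ centered on a maximal $r$-separated subset of $K$, we get $\int_{K_r}|u-f|\,d\mu=o(r)$. Lemma~\ref{lem:gain}, applied to the pairs $((1-\dist(\cdot,K)/r)_+,f)$, now gives $V(u,K)\le\int_K\Lip f\,d\mu$. The same holds for all compact subsets of $K$, so $g\le\Lip f$ a.e.\ on $K$.
\end{proof}

\begin{lemma}\label{lem:Lipmin}
Let $f$ be Lipschitz on $X$. For $\mu$-a.e.\ $x$ and every tangent space at $x$, the functions $f_n=(f-f(x))/r_n$ and the measures $\sigma_n=(\Lip f)\,\mu_n$ form an asymptotically minimal sequence.
\end{lemma}

\begin{proof}
Fix a ball $U$. If Lipschitz functions $h_i$ converge uniformly to $f$ and $\Lip h_i$ is uniformly bounded, then
\begin{equation}\label{eq:lsc}
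\int_U\Lip f\,d\mu\le\liminf_i\int_U\Lip h_i\,d\mu .
\end{equation}
Indeed, by the lemmas of Mazur and Fuglede any weak $L^2_\loc$ limit of $\Lip h_i$ is a $2$-weak upper gradient of $f$, so~\eqref{eq:Cheeger} applies.

For $M\in\N$ and a ball $B$ of radius $r$, let $\omega_M(B)$ be the supremum of $\int_B(\Lip f-\Lip(f+\psi))\,d\mu$ over $M$-Lipschitz functions $\psi$ with compact support in $B$ and $|\psi|\le Mr$. Fix $t>0$, and let $A$ be the set of $x\in U$ with $\limsup_{r\to0}\omega_M(B(x,r))/\mu(B(x,r))>t$. For $\delta>0$, the $5$-covering theorem gives disjoint balls $B_j\subset U$ of radii less than $\delta$ with $A\subset\bigcup5B_j$, and admissible $\psi_j$ for which the above integral over $B_j$ exceeds $t\mu(B_j)$. Put $s_\delta=\sum\mu(B_j)$. Let $h_\delta=f+\sum\psi_j$, summed over finitely many $j$ that carry at least half of $s_\delta$. Then
\[
|h_\delta-f|\le M\delta,\qquad\Lip h_\delta\le\Lip f+M,\qquad
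\int_U\Lip h_\delta\,d\mu\le\int_U\Lip f\,d\mu-\frac{ts_\delta}2 .
\]
By~\eqref{eq:lsc}, $s_\delta\to0$ as $\delta\to0$. Since $\mu(A)\le Cs_\delta$, the set $A$ is null. Thus for a.e.\ $x$ and all $M$ we have $\omega_M(B(x,r))=o(\mu(B(x,r)))$.

Take such an $x$ and a test pair $(\eta,v)$ on $Z$. There are $M$ and $R$, independent of $n$, such that $\psi=r_n\eta(v-f_n)$, viewed as a function on $X$, is admissible for $\omega_M(B(x,Rr_n))$. Since $\Lip f=\Lip_nf_n$ and $\Lip(f+\psi)=\Lip_n((1-\eta)f_n+\eta v)$, inequality~\eqref{eq:Leibniz} gives
\[
\Gamma_n(\eta,v)\le\frac{\omega_M(B(x,Rr_n))}{\mu(B(x,r_n))}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $D$ and $f$ from Lemma~\ref{lem:Lusin}. For rational $a>0$ and $m\in\N$, consider the closed sets
\[
H_{a,m}=\{y:\ |f(y')-f(y)|\le a\,d(y,y')\text{ for all }y'\in B(y,1/m)\}.
\]
Almost every $x\in D$ satisfies~\eqref{eq:Lusin} and Lemma~\ref{lem:Lipmin}, is a Lebesgue point of $\Lip f$, and is a density point of $D$ and of each $H_{a,m}$ that contains it. Fix such an $x$ and put $L=\Lip f(x)$. By doubling, if a set has density one at $x$, then every $z\in X_\infty$ is a limit of points $z_n\in X_n$ taken from that set.

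Extend the $f_n$ to $Z$ with a common Lipschitz constant. Every subsequence has a further subsequence converging locally uniformly; let $u_\infty$ be the restriction of the limit to $X_\infty$. By~\eqref{eq:Lusin}, $|u_n-f_n|\mu_n\wto0$, so $u_n\mu_n\wto u_\infty\mu_\infty$. Thus all weak* limits of $u_n\mu_n$ arise in this way.

If $a>L$ is rational, then $x\in H_{a,m}$ for some $m$. Approximating points of $X_\infty$ by points of $H_{a,m}$ shows that $u_\infty$ is $a$-Lipschitz. Hence $u_\infty$ is $L$-Lipschitz.

We have $(\Lip f)\mu_n\wto L\mu_\infty$, and $f_n$ satisfies~\eqref{eq:strong}. So Proposition~\ref{prop:limit} gives
\[
V(u_\infty,K)\le L\mu_\infty(K)\le V(w,K)
\]
whenever $w=u_\infty$ outside the compact set $K$. Therefore $u_\infty$ has least gradient and $V(u_\infty,\cdot)=L\mu_\infty$. The constant $L$ is an upper gradient of $u_\infty$. Any $p$-weak upper gradient $\rho$ is also a $1$-weak one, so $L\mu_\infty=V(u_\infty,\cdot)\le\rho\mu_\infty$. This proves (a).

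For (b), the bound $g(x)\le L$ is part of~\eqref{eq:Lusin}. Inequality~\eqref{eq:Cacc} with $B=B(z,r/2)$ and $c=u_\infty(z)$ gives the oscillation bound. With $B=B(x_\infty,1)$ and $c=0$ it gives, by~\eqref{eq:Lusin},
\[
L\le C\int_{B(x_\infty,2)}|u_\infty|\,d\mu_\infty\le C\liminf_n\int_{B(x,2r_n)}|u_n|\,d\mu_n\le Cg(x).
\]

For (c), choose $z_n'\in D\setminus A$ with $z_n'\to z$. Then $u_n(z_n)-u_n(z_n')\to0$ and $u_n(z_n')=f_n(z_n')\to u_\infty(z)$.
\end{proof}

\section{Asymptotic limits of sets of finite perimeter}

Let $E\subset X$ have finite perimeter. Given a tangent space at $x$, put $P_n=r_nP(E,\cdot)/\mu(B(x,r_n))$, which is the perimeter measure of $E$ in $X_n$. Let $\HH_\infty$ be the co-dimension $1$ Hausdorff measure of $X_\infty$.

\begin{theorem}\label{thm:B}
For $\HH$-a.e.\ $x\in X$ the following holds on every tangent space at $x$. The measures $\chi_E\mu_n$ and $P_n$ subconverge weakly*. If $\mu_\infty^E$ and $\pi_\infty$ are their limits along a subsequence, then $X_\infty$ is the disjoint union of two open sets $(E)_\infty$, $(E^c)_\infty$ and a closed set $S$ such that:
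\begin{enumerate}
\item[(a)] $\mu_\infty(S)=0$ and $\mu_\infty^E=\chi_{(E)_\infty}\mu_\infty$. Each of $(E)_\infty$ and $(E^c)_\infty$ fills at least a fraction $1/C$ of every ball centered on $S$. In particular $S=\partial(E)_\infty=\partial^*(E)_\infty$.
\item[(b)] $\supp\pi_\infty=S$, the measure $\pi_\infty$ is comparable to $\HH_\infty(S\cap\cdot)$ with constant $C$, and
\[
\frac1C\,\frac{\mu_\infty(B(z,r))}r\le\pi_\infty(B(z,r))\le C\,\frac{\mu_\infty(B(z,r))}r\qquad(z\in S,\ r>0).
\]
\item[(c)] $P((E)_\infty,\cdot)\le C\pi_\infty$. In particular $(E)_\infty$ has locally finite perimeter.
\item[(d)] If $x\in\partial^*E$, then $x_\infty\in S$.
\end{enumerate}
\end{theorem}

By (a), $(E)_\infty$ and $(E^c)_\infty$ are the sets of points where $\mu^E_\infty$ has density $1$ and $0$, as in~\cite{EGLS}.

\subsection{Asymptotic minimality}

Let $\Gamma$ be the gain for $u=\chi_E$ and $\sigma=P(E,\cdot)$, and set
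\[
\omega(B)=\sup\{\Gamma(\eta,v):\ \supp\eta\subset B\}.
\]
Then $0\le\omega(B)\le P(E,B)$. Truncating $v$ to $[0,1]$ does not decrease the gain, so the supremum may be taken over $0\le v\le1$.

\begin{lemma}\label{lem:dev}
For $\HH$-a.e.\ $x\in X$,
\begin{equation}\label{eq:dev}
\lim_{r\to0}\frac{r\,\omega(B(x,r))}{\mu(B(x,r))}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t>0$, and let $A$ be the set where the upper limit exceeds $t$. For $\delta>0$, the $5$-covering theorem gives disjoint balls $B_j$ of radii $\tau_j<\delta$ with $A\subset\bigcup5B_j$, and test pairs $(\eta_j,v_j)$ with
\[
\supp\eta_j\subset B_j,\qquad0\le v_j\le1,\qquad\Gamma(\eta_j,v_j)>t\mu(B_j)/\tau_j .
\]
Put $s_\delta=\sum\mu(B_j)/\tau_j$. Then $ts_\delta\le\sum P(E,B_j)\le P(E,X)$.

Choose finitely many $j$ that carry at least half of $s_\delta$. Let $\eta$ be the sum of these $\eta_j$, and let $v$ be a Lipschitz function equal to $v_j$ near each of the disjoint compact sets $\supp\eta_j$. Then
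\[
\Gamma(\eta,v)\ge\frac{ts_\delta}2,\qquad
\int\eta\,|\chi_E-v|\,d\mu\le\sum_j\mu(B_j)\le\frac{\delta\,P(E,X)}t .
\]
By Lemma~\ref{lem:gain}, $s_\delta\to0$ as $\delta\to0$. Since $\HH_{5\delta}(A)\le Cs_\delta$, we get $\HH(A)=0$.
\end{proof}

From now on, fix a point $x$ satisfying~\eqref{eq:dev} and a tangent space at $x$. By doubling,
\begin{equation}\label{eq:err}
\frac{r_n\,\omega(B(x,Rr_n))}{\mu(B(x,r_n))}\to0\qquad\text{for every }R>0 .
\end{equation}
If $(\eta,v)$ is a test pair on $Z$ with $\supp\eta\subset B_Z(x_\infty,R)$, then the gain $\Gamma_n(\eta,v)$ for $(\chi_E,P_n)$ is at most this quantity. Thus \emph{the sequence $(\chi_E,P_n)$ is asymptotically minimal}.

\subsection{Structure of the limit}

Put $m(B)=\min\{\mu(B\cap E),\mu(B\setminus E)\}$. For every ball $B\subset X$ of radius $r$,
\begin{equation}\label{eq:two}
P(E,B)\le\frac2r\,m(2B)+\omega(2B),\qquad
m(B)^{1-1/Q}\mu(B)^{1/Q}\le Cr\,P(E,\lambda B).
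\end{equation}
For the first inequality, take $v=0$ and $v=1$ in the definition of $\omega$, with a $2/r$-Lipschitz $\eta$ that equals $1$ on $B$ and is supported in $2B$. The second is~\eqref{eq:Sob} applied to $\chi_E$ or $1-\chi_E$.

The first inequality and~\eqref{eq:err} bound $P_n$ uniformly on balls. So, along a subsequence, $P_n\wto\pi_\infty$ and $\chi_E\mu_n\wto\mu_\infty^E$. As $\chi_E\mu_n\le\mu_n$, we have $\mu_\infty^E=e\,\mu_\infty$ with $0\le e\le1$. For balls $B\subset X_\infty$ put $m_\infty(B)=\min\{\int_Be\,d\mu_\infty,\int_B(1-e)\,d\mu_\infty\}$. Rescaling~\eqref{eq:two} and using~\eqref{eq:balls} and~\eqref{eq:err}, we obtain
\begin{equation}\label{eq:twoinf}
\pi_\infty(B)\le\frac2r\,m_\infty(2B),\qquad
m_\infty(B)^{1-1/Q}\mu_\infty(B)^{1/Q}\le Cr\,\pi_\infty(\lambda B).
\end{equation}
Parts (a)--(c) will follow from these two inequalities. Write $\theta(z,r)=\fint_{B(z,r)}e\,d\mu_\infty$ and $\Lambda=2\lambda$.

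\begin{lemma}\label{lem:clean}
There is $\gamma>0$, depending only on the data, such that $\theta(z,2r)\le\gamma$ implies $e=0$ a.e.\ in $B(z,r)$, and $\theta(z,2r)\ge1-\gamma$ implies $e=1$ a.e.\ in $B(z,r)$.
\end{lemma}

\begin{proof}
Suppose that $\theta(y,\Lambda s)\le\gamma_0$. If $\gamma_0$ is small, then $\theta(y,s)\le1/2$ by doubling, and~\eqref{eq:twoinf} gives
\[
\theta(y,s)^{1-1/Q}\le Cs\,\frac{\pi_\infty(B(y,\lambda s))}{\mu_\infty(B(y,s))}\le C\,\theta(y,\Lambda s).
\]
Since $1-1/Q<1$, a small enough $\gamma_0$ yields
\begin{equation}\label{eq:decay}
\theta(y,\Lambda s)\le\gamma_0\quad\Longrightarrow\quad\theta(y,s)\le\tfrac12\,\theta(y,\Lambda s).
\end{equation}
Put $\gamma=\gamma_0/C_d^2$. If $\theta(z,2r)\le\gamma$, then $\theta(y,r)\le\gamma_0$ for every $y\in B(z,r)$. Hence $\theta(y,\Lambda^{-k}r)\to0$ as $k\to\infty$, and $e=0$ a.e.\ in $B(z,r)$ by Lebesgue differentiation. The second claim is symmetric.
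\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $(E)_\infty$ be the open set of points near which $e=1$ a.e., let $(E^c)_\infty$ be the open set of points near which $e=0$ a.e., and let $S$ be the rest. Call a ball \emph{mixed} if it is contained in neither open set. Every ball centered on $S$ is mixed. By Lemma~\ref{lem:clean} and~\eqref{eq:twoinf}, a mixed ball $B(z,r)$ satisfies
\begin{equation}\label{eq:mixed}
\gamma\le\theta(z,2r)\le1-\gamma,\qquad\mu_\infty(B(z,r))\le Cr\,\pi_\infty(B(z,\Lambda r)).
\end{equation}

(a) Let $S_\eps$ be the open set of points $z$ for which $B(z,\eps)$ is mixed, and let $W$ be bounded and open. Take a maximal $\eps$-separated set $\{z_i\}$ in $S_\eps\cap W$. The balls $B(z_i,\eps)$ cover $S_\eps\cap W$, and the balls $B(z_i,\Lambda\eps)$ have bounded overlap. Summing~\eqref{eq:mixed} gives
\begin{equation}\label{eq:Mink}
\limsup_{\eps\to0}\frac{\mu_\infty(S_\eps\cap W)}\eps\le C\pi_\infty(\overline W).
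\end{equation}
Since $S\subset S_\eps$, we get $\mu_\infty(S)=0$, and so $e=\chi_{(E)_\infty}$ a.e. The density bounds are contained in~\eqref{eq:mixed}.

(b) By the first inequality in~\eqref{eq:twoinf}, $\pi_\infty$ vanishes on both open sets, and the upper bound in (b) holds for all balls. The lower bound follows from~\eqref{eq:mixed} and doubling. For a Borel set $A\subset S$, summing the upper bound over a cover of $A$ gives $\pi_\infty(A)\le C\HH_\infty(A)$. Conversely, let $U\supset A$ be open. The $5$-covering theorem, applied to small balls in $U$ centered on $A$, and the lower bound give $\HH_\infty(A)\le C\pi_\infty(U)$. Take the infimum over $U$.

(c) The functions $h_\eps=\min\{1,\dist(\cdot,X_\infty\setminus(E)_\infty)/\eps\}$ increase to $\chi_{(E)_\infty}$ as $\eps\to0$. They are $1/\eps$-Lipschitz, and are constant near each point outside $S_{2\eps}$. So~\eqref{eq:Mink} gives $P((E)_\infty,W)\le C\pi_\infty(\overline W)$. Letting $W$ shrink to a compact set proves (c) on compact sets, and hence on Borel sets.

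(d) Suppose that $x_\infty\in(E^c)_\infty$, and put $\theta_x(s)=\mu(B(x,s)\cap E)/\mu(B(x,s))$. By~\eqref{eq:balls}, $\theta_x(ar_n)\to0$ for some $a>0$. The derivation of~\eqref{eq:decay}, with~\eqref{eq:two} and~\eqref{eq:dev} in place of~\eqref{eq:twoinf}, gives
\[
\theta_x(\Lambda s)\le\gamma_0\quad\Longrightarrow\quad\theta_x(s)\le\tfrac12\,\theta_x(\Lambda s)+\beta(s),
\]
where $\beta(s)\to0$ as $s\to0$. Fix $s_0=ar_n$ so small that $\theta_x(s_0)\le\gamma_0$ and $\beta\le\gamma_0/2$ on $(0,s_0]$. By induction $\theta_x(\Lambda^{-k}s_0)\le\gamma_0$ for all $k$, and the displayed inequality then forces $\theta_x(\Lambda^{-k}s_0)\to0$. By doubling, $E$ has density zero at $x$, so $x\notin\partial^*E$. The case $x_\infty\in(E)_\infty$ is symmetric.
\end{proof}

\section{Quasiminimality of the limit set}

\begin{theorem}\label{thm:C}
In the situation of Theorem~\ref{thm:B}, let $K\subset X_\infty$ be compact and let $\varphi$ be a BV function supported in $K$. Then
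\begin{equation}\label{eq:qm}
\frac1C\,P((E)_\infty,K)\le\pi_\infty(K)\le V(\chi_{(E)_\infty}+\varphi,K).
\end{equation}
In particular $(E)_\infty$ is quasiminimal with constant $C$, and $\pi_\infty\le P((E)_\infty,\cdot)\le C\pi_\infty$.
\end{theorem}

\begin{proof}
The first inequality is Theorem~\ref{thm:B}(c). For continuous $v$ on $Z$, Theorem~\ref{thm:B}(a) gives
\[
|\chi_E-v|\,\mu_n=|1-v|\,\chi_E\,\mu_n+|v|\,(1-\chi_E)\,\mu_n\wto|\chi_{(E)_\infty}-v|\,\mu_\infty .
\]
Since $(\chi_E,P_n)$ is asymptotically minimal, the second inequality follows from Proposition~\ref{prop:limit}. Exhausting a ball by compact sets $K\supset\supp\varphi$ gives quasiminimality. Taking $\varphi=0$ gives $\pi_\infty\le P((E)_\infty,\cdot)$.
\end{proof}

\subsection*{Concluding remarks}

\begin{remark}
With $K=\supp\varphi$, inequality~\eqref{eq:qm} is the stronger form of quasiminimality whose proof is outlined in the last remark of~\cite{EGLS}.
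\end{remark}

\begin{remark}
The second inequality in~\eqref{eq:qm} has no constant. Hence $(E)_\infty$ is a true minimizer whenever $\pi_\infty=P((E)_\infty,\cdot)$, as happens at typical points in RCD spaces~\cite{ABS}. The weighted line in~\cite[Example~6.13]{EGLS} shows that in general $(E)_\infty$ need not be a minimizer.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{A} L.~Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling metric measure spaces}, Set-Valued Anal. 10 (2002), 111--128.

\bibitem{ABS} L.~Ambrosio, E.~Bru\'e, D.~Semola, \emph{Rigidity of the $1$-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces}, Geom. Funct. Anal. 29 (2019), 949--1001.

\bibitem{AD} L.~Ambrosio, S.~Di Marino, \emph{Equivalent definitions of BV space and of total variation on metric measure spaces}, J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. 29 (2013), 969--996.

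\bibitem{AH} L.~Ambrosio, S.~Honda, \emph{New stability results for sequences of metric measure spaces with uniform Ricci bounds from below}, arXiv:1605.07908.

\bibitem{BGT} E.~Barozzi, E.~Gonzalez, I.~Tamanini, \emph{The mean curvature of a set of finite perimeter}, Proc. Amer. Math. Soc. 99 (1987), 313--316.

\bibitem{BB} A.~Bj\"orn, J.~Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{Che} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{DS} G.~David, S.~Semmes, \emph{Quasiminimal surfaces of codimension $1$ and John domains}, Pacific J. Math. 183 (1998), 213--277.

\bibitem{DGP} S.~Di Marino, N.~Gigli, A.~Pratelli, \emph{Global Lipschitz extension preserving local constants}, arXiv:2007.10011.

\bibitem{EGLS} S.~Eriksson-Bique, J.~T.~Gill, P.~Lahti, N.~Shanmugalingam, \emph{Asymptotic behavior of BV functions and sets of finite perimeter in metric measure spaces}, Trans. Amer. Math. Soc. 374 (2021), 8201--8247. Numbering refers to arXiv:1810.05310.

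\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam, J.~T.~Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge University Press, 2015.

\bibitem{Kei03} S.~Keith, \emph{Modulus and the Poincar\'e inequality on metric measure spaces}, Math. Z. 245 (2003), 255--292.

\bibitem{Kei04} S.~Keith, \emph{A differentiable structure for metric measure spaces}, Adv. Math. 183 (2004), 271--315.

\bibitem{KKLS} J.~Kinnunen, R.~Korte, A.~Lorent, N.~Shanmugalingam, \emph{Regularity of sets with quasiminimal boundary surfaces in metric spaces}, J. Geom. Anal. 23 (2013), 1607--1640.

\bibitem{KLLS} R.~Korte, P.~Lahti, X.~Li, N.~Shanmugalingam, \emph{Notions of Dirichlet problem for functions of least gradient in metric measure spaces}, Rev. Mat. Iberoam. 35 (2019), 1603--1648.

\bibitem{Mir} M.~Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003), 975--1004.

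\end{thebibliography}
\end{document}
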